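\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry,hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\def\e{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title[Degenerate Hessians and isometric immersions]{Regularity of Sobolev functions with degenerate Hessian and of isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jerrard and Pakzad proved that a $W^{2,p}$ function of $n$ variables whose Hessian has rank at most $k<n$ is $C^1$ and developable when $p\ge\min\{2k,n\}$. They conjectured that $p\ge k+1$ is enough. We disprove this conjecture for all $k\ge4$ and $n\ge k+4$. For infinitely many pairs with $n\ge k+2$, starting with $(n,k)=(6,4)$, we show that the exponent $\min\{2k,n\}$ cannot be lowered at all. The examples are built from explicit characteristics that collapse a set of labels at a single point, which resembles the description of energy concentration for the Hunter-Saxton equation by Gao, Liu and Wong. For isometric immersions, in contrast, the conjectured exponent does suffice: every $W^{2,p}$ isometric immersion of a domain of $\R^n$ into $\R^{n+k}$ with $p\ge k+1$ is developable and locally of class $C^{1,1-k/p}$.
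\end{abstract}

{\small\noindent\textbf{\textit{Keywords:}} degenerate Monge-Amp\`ere equation, isometric immersion, developability, method of characteristics, Hurwitz-Radon number}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be open and let $1\le k\le n-1$. This paper concerns the regularity of Sobolev solutions to the degenerate Monge-Amp\`ere system
\begin{equation}\label{eq:rank}
\rank D^2u\le k\quad\text{a.e. in }\Omega,
\end{equation}
and of isometric immersions, that is, maps $U:\Omega\to\R^N$ with
\begin{equation}\label{eq:iso}
(DU)^TDU=I\quad\text{a.e. in }\Omega.
\end{equation}
The two problems are linked by the Gauss equations. If $N=n+k$ and $U\in W^{2,2}_{loc}$, then the linear map $X\mapsto D^2U(X,\cdot)$ has rank at most $k$ almost everywhere (Lemma~\ref{lem:gauss}). We write $\rank D^2U\le k$ for this property.

The gradient of a smooth solution of \eqref{eq:rank} is constant along pieces of affine planes of dimension $n-k$. These planes are the characteristics of the problem. For a Sobolev solution they may run into each other, as happens for the cone
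\begin{equation}\label{eq:cone}
u(x)=(x_1^2+\dots+x_{k+1}^2)^{1/2}.
\end{equation}
This function satisfies \eqref{eq:rank} and belongs to $W^{2,p}_{loc}$ for all $p<k+1$, but it is not $C^1$. The question is how much integrability restores the classical picture, which is made precise as follows.

\begin{definition}[Developability, \cite{JP}]\label{def:dev}
A $C^1$ map $U$ on $\Omega$ is $(n-k)$-developable if there are open sets $\emptyset=\Omega_{-1}\subset\Omega_0\subset\dots\subset\Omega_k=\Omega$ with the following property. Every $x\in\Omega_i\setminus\Omega_{i-1}$ lies on an affine plane $P$ of dimension $n-i$ such that $DU$ is constant on the connected component of $P\cap\Omega_i$ containing $x$.
\end{definition}

Jerrard and Pakzad \cite{JP} proved that $W^{2,p}$ solutions of \eqref{eq:rank}, and $W^{2,p}$ isometric immersions into $\R^{n+k}$, are $C^1$ and $(n-k)$-developable if
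\begin{equation}\label{eq:JP}
p\ge\min\{2k,n\}.
\end{equation}
By \eqref{eq:cone}, this is optimal for \eqref{eq:rank} when $k=1$ or $k=n-1$. For the other values of $k$ they expected the cone to be the worst case.

\begin{conjecture*}[Jerrard and Pakzad]
If $u\in W^{2,k+1}(\Omega)$ satisfies \eqref{eq:rank}, then $u$ is $C^1$ and $(n-k)$-developable.
\end{conjecture*}

The same gap between $k+1$ and \eqref{eq:JP} is left in \cite{JP} for isometric immersions. To our knowledge both questions have remained open. They turn out to have opposite answers.

Recall the Hurwitz-Radon number: if $j$ is an odd multiple of $2^{4\nu+i}$ with $0\le i\le3$, then $\rho(j)=8\nu+2^i$.

\begin{theorem}\label{thm:counter}
In each of the following cases there is a Lipschitz function $u$ on a ball $B\subset\R^n$ that satisfies \eqref{eq:rank}, is not differentiable at the centre of $B$, and has the stated regularity.
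\begin{enumerate}[(i)]
\item (Failure of the conjecture) Let $k\ge4$. Assume that $n\ge k+4$, or that $n\ge k+2$ and $k\not\equiv3\pmod 4$. Then $u\in W^{2,p}(B)$ for some $p>k+1$.
\item (Optimality of \eqref{eq:JP}) Let $k$ be even and $1\le n-k\le\rho(k/2)$. Then $u$ is smooth away from the centre, and $u\in W^{2,p}(B)$ for every $p<n=\min\{2k,n\}$.
\item (Size of the gap) Let $k\ge4$ and $n>k$. Then $u\in W^{2,p}(B)$ for
\[
p=\tfrac12\big(k+\min\{n,2k-1\}\big)-1.
\]
\end{enumerate}
\end{theorem}

Part (ii) covers $n=k+2$ for every multiple $k$ of $4$, and also, for instance, $(n,k)=(12,8)$ and $(24,16)$. Part (iii) gives $p=\frac32(k-1)$ when $n\ge2k-1$, so no exponent of the form $k+O(1)$ can replace \eqref{eq:JP}. One of the counterexamples can be written down at once:
\begin{equation}\label{eq:nine}
u(x_1,x',t)=\min_{|a|\le1}\left\{ax_1+\frac{|x'+at|^{3/2}}{\sqrt{2-a^2}}\right\},\qquad x_1\in\R,\quad x',t\in\R^4.
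\end{equation}
It belongs to $W^{2,6}_{loc}(\R^9)$, its Hessian has rank at most $5$, and $u(x_1,0,0)=-|x_1|$.

\begin{theorem}\label{thm:iso}
Let $k+1\le p<\infty$, and let $U\in W^{2,p}_{loc}(\Omega;\R^N)$ satisfy \eqref{eq:iso}. Assume that $N=n+k$ or, more generally, that $\rank D^2U\le k$ a.e. Then the following statements hold.
\begin{enumerate}[(i)]
\item (Regularity) $U\in C^{1,1-k/p}_{loc}(\Omega)$. If $\overline{B_R}\subset\Omega$ and $x,z$ lie in the concentric ball $B_{R/2}$, then
\[
|DU(x)-DU(z)|\le C\,R^{-(n-k)/p}\,\|D^2U\|_{L^p(B_R)}\,|x-z|^{1-k/p},\qquad C=C(n,k,p,N).
\]
\item (Characteristics) Every $x\in\Omega$ is the centre of a disk of dimension $n-k$ and radius $c(n)\dist(x,\partial\Omega)$ on which $DU$ is constant.
\item (Developability) $U$ is $(n-k)$-developable.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the rank hypothesis, the condition $p\ge k+1$ in Theorem~\ref{thm:iso} is optimal for every $k$; see Example~\ref{ex:cone}. We do not know whether it is optimal when $N=n+k$ and $k\ge2$. For scalar functions, we do not decide the conjecture when $k\in\{2,3\}$ and $n\ge k+2$, nor in general when $k\equiv3\pmod4$ and $n-k\in\{2,3\}$. We also do not determine the exact threshold outside the cases of Theorem~\ref{thm:counter} (ii).
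\end{remark}

Let us describe the strategy. The idea behind Theorem~\ref{thm:counter} has an analogue in the work of Gao, Liu and Wong \cite{GLW} on the Hunter-Saxton equation. Using a change of variables that also appears in \cite{BHR}, they label the characteristics by a variable $\alpha$ in which an atom of the initial energy measure is spread over an interval. The characteristics $y(\alpha,t)$ are explicit polynomials in $t$ and are monotone in $\alpha$, and on that interval $y_\alpha=t^2/4$. The interval is therefore collapsed to a point at $t=0$ and at no other time. The regularity of the solution is then read off from $y_\alpha$.

We work with labels $\alpha\in\R^k$ and a ``time'' $t\in\R^{n-k}$. Our characteristics $y(\alpha,t)$ are affine in $t$, and they are monotone in $\alpha$ after a change of sign in some of the components. A convex set $K$ of labels is collapsed at $t=0$ and at no other time. Since $D_xu=\alpha$ along the characteristics, the gradient is discontinuous at the point of collapse. When $t$ has several components, this point has codimension larger than $k+1$. The work lies in keeping $y_\alpha$ sufficiently nondegenerate for the labels near $K$, so that $D^2u$ stays integrable to a power above $k+1$.

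The proof of Theorem~\ref{thm:iso} shows that the metric constraint forbids such a collapse. It is based on the nonnegative function $|x-z|^2-|U(x)-U(z)|^2$, whose Hessian in $z$ has rank at most $k$. A minimum principle for this function produces a characteristic disk through every point. Along the disk, almost every transversal slice is regular by Morrey's inequality. The $1$-Lipschitz property of $U$ then transfers the regularity of two slices to the slice halfway between them.

The smooth theory goes back to Chern and Kuiper \cite{CK} and to Hartman and Nirenberg \cite{HN}. In the plane, Kirchheim \cite{Kir} treated $W^{2,\infty}$ solutions of \eqref{eq:rank}, and Pakzad \cite{Pak} treated $W^{2,2}$ solutions and immersions. Liu and Pakzad \cite{LP} proved developability and $C^{1,1/2}$ regularity of $W^{2,2}$ isometric immersions of codimension one, which is the case $k=1$, $p=2$ of Theorem~\ref{thm:iso}. For general $k$ the closest work is \cite{JP}, where a weak form of developability is also obtained in $W^{2,k+1}$. Below the exponent $k+1$, Liu and Mal\'y \cite{LM} constructed strictly convex solutions of \eqref{eq:rank}.

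Several of our tools are borrowed. The sign change that makes the gradient of a saddle function monotone is due to Rockafellar \cite{Roc}. The concave weights in Section~\ref{sec:structure} are modelled on Pogorelov's examples \cite{Pog}. Hurwitz-Radon numbers entered the study of nullity foliations with Ferus \cite{Fer}. The leaves of a $1$-Lipschitz map used in Section~\ref{sec:iso} are those studied by Ciosmak \cite{Cio}, and our use of Carath\'eodory's theorem follows the theory of convex envelopes \cite{CNS}. Lemma~\ref{lem:squeeze} is a local, quantitative relative of the splitting argument behind Hartman's cylinder theorem \cite{Har}.

Section~\ref{sec:structure} constructs the singular solutions and proves Theorem~\ref{thm:counter}. Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}. Appendix~\ref{app} contains two standard lemmas and an example.

\section{Structure of singular solutions via characteristics}\label{sec:structure}

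\subsection{Explicit characteristics}
We begin with the smooth mechanism. Let $H(\alpha,t)$ be affine in $t$, where $\alpha\in\R^k$, and set $y(\alpha,t)=D_\alpha H(\alpha,t)$. Wherever $y(\cdot,t)$ is a diffeomorphism, define
\[
u(x,t)=x\cdot\alpha-H(\alpha,t)\quad\text{for }x=y(\alpha,t).
\]
Then $D_xu=\alpha$ and $D_tu=-D_tH$. Both depend on $\alpha$ only, so \eqref{eq:rank} holds, and the characteristics are the planes $t\mapsto(y(\alpha,t),t)$.

We now choose $H$ so that $y(\cdot,0)$ collapses a set. We also include a parameter $\lambda\ge0$, which will be used to reach more values of $k$.

Fix $j\ge1$ and $1\le m\le\rho(j)$. By the Hurwitz-Radon theorem \cite{Sha}, there is a linear map $S:\R^m\to\R^{j\times j}$ with $S(t)^TS(t)=|t|^2I$. For $m=2$ and even $j$, one can take $S(t)$ to be multiplication by $t_1+it_2$ on $\mathbb C^{j/2}$. The labels are $\alpha=(a,b)\in\R^j\times\R^j$, and we put
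\[
\mathcal A=\{|a|^2\le\tfrac32,\ |b|^2\le\tfrac32\},\qquad K=\{|a|\le1,\ |b|\le1\}.
\]
Let $h(r)=e^{-1/r}$ for $r>0$ and $h(r)=0$ for $r\le0$. Define
\begin{gather*}
\theta(a)=h(|a|^2-1),\qquad \Theta(\alpha)=\theta(a)+\theta(b),\\
\psi(\alpha)=(2-|a|^2)\,\theta(b)-(2-|b|^2)\,\theta(a).
\end{gather*}
Then $K=\{\Theta=0\}$, and $\psi$ vanishes on $K$ with all its derivatives. Finally, set
\begin{equation}\label{eq:H}
H(\alpha,t,\lambda)=\psi(\alpha)+\tfrac12Q\alpha\cdot\alpha,\qquad
Q=Q(t,\lambda)=\begin{pmatrix}-2\lambda I&S(t)\\S(t)^T&2\lambda I\end{pmatrix},
\end{equation}
so that
\begin{equation}\label{eq:y}
y(\alpha,t,\lambda)=D\psi(\alpha)+Q\alpha.
\end{equation}
The matrix $Q$ is symmetric, and $Q^2=\tau^2I$ with $\tau=(|t|^2+4\lambda^2)^{1/2}$. On $K$ we therefore have $|\det y_\alpha|=\tau^{2j}$, which is the analogue of the formula $y_\alpha=t^2/4$ in \cite{GLW}.

\begin{proposition}\label{pro:key}
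Let $J(a,b)=(-a,b)$. There is $r_0>0$ such that the following statements hold for $|x|<r_0$, $|t|<1$ and $0\le\lambda<1$.
\begin{enumerate}[(i)]
\item For all $\alpha\in\mathcal A$ and $\xi\in\R^{2j}$,
\begin{equation}\label{eq:mono}
(Jy_\alpha\xi)\cdot\xi\ge2(\Theta(\alpha)+\lambda)|\xi|^2.
\end{equation}
\item If $(x,t,\lambda)\ne0$, the equation $y(\alpha,t,\lambda)=x$ has exactly one solution in $\mathcal A$. It lies in the interior of $\mathcal A$.
\item At this solution $y_\alpha$ is invertible, and for every $\e>0$,
\begin{equation}\label{eq:inverse}
|y_\alpha^{-1}|\le C_\e\,(|x|+|t|+\lambda)^{-1-\e}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $0<r\le\frac12$ we have $h'=h/r^2\ge4h$ and $h''=(1-2r)h/r^4\ge0$. Hence
\[
D^2\theta(a)=2h'I+4h''\,a\otimes a\ge8\theta(a)I\quad\text{for }|a|^2\le\tfrac32.
\]
It follows that, on $\mathcal A$,
\[
H_{bb}=(2-|a|^2)D^2\theta(b)+2\theta(a)I+2\lambda I\ge2(\Theta+\lambda)I.
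\]
In the same way $-H_{aa}\ge2(\Theta+\lambda)I$. The off-diagonal blocks of the symmetric matrix $y_\alpha=D^2_\alpha H$ cancel in $(Jy_\alpha\xi)\cdot\xi$, and \eqref{eq:mono} follows.

(ii) Since $y(0,t,\lambda)=0$, integrating \eqref{eq:mono} along a ray gives
\[
Jy(\alpha,t,\lambda)\cdot\alpha\ge2|\alpha|^2\int_0^1\Theta(s\alpha)\di s\ge c_0>0\quad\text{for }\alpha\in\partial\mathcal A,
\]
where $c_0$ does not depend on $(t,\lambda)$. Take $r_0=c_0/2$. As $|\alpha|\le2$, we get $J(y-x)\cdot\alpha>0$ on $\partial\mathcal A$. So $J(y-x)$ has no zero on $\partial\mathcal A$ and has degree one, and thus it has a zero in the interior.

Suppose that $\alpha\neq\tilde\alpha$ are two solutions. Integrating \eqref{eq:mono} along the segment between them shows that $\lambda=0$ and that the segment lies in $K$. On $K$ we have $y=Q\alpha$, so $Q(\alpha-\tilde\alpha)=0$. This forces $\tau=0$, and then $x=Q\alpha=0$. Hence $(x,t,\lambda)=0$.

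(iii) Let $0<\eta<1$. Each derivative of $h$ is bounded by a multiple of $h^{1-\eta}$ on $(-\infty,\frac12]$. So there is a constant $M_\eta$ such that
\[
|D\psi|+|D^2\psi|\le M_\eta\Theta^{1-\eta}\quad\text{on }\mathcal A.
\]
By \eqref{eq:y}, $|x|\le M_\eta\Theta^{1-\eta}+2\tau$. Put $R=|x|+\tau$, which is bounded and comparable to $|x|+|t|+\lambda$.

If $\tau\ge2M_\eta\Theta^{1-\eta}$, then $R\le4\tau$ and
\[
|y_\alpha\xi|\ge|Q\xi|-|D^2\psi\,\xi|\ge\tfrac12\tau|\xi|\ge\tfrac18R|\xi|.
\]
Otherwise $R\le7M_\eta\Theta^{1-\eta}$, and \eqref{eq:mono} gives
\[
|y_\alpha\xi|\ge2\Theta|\xi|\ge c_\eta R^{1/(1-\eta)}|\xi|.
\]
Choosing $\eta$ with $1/(1-\eta)=1+\e$ proves \eqref{eq:inverse}.
\end{proof}

\subsection{Structure of solutions}
Let $\alpha(x,t,\lambda)=(a,b)$ be the solution given by Proposition~\ref{pro:key} (ii). Define
\begin{equation}\label{eq:v}
v(x,t,\lambda)=x\cdot\alpha-H(\alpha,t,\lambda),\qquad v(0,0,0)=0.
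\end{equation}

\begin{theorem}\label{thm:first}
Let $d\ge0$, $k=2j+d$, $n=k+m$ and $1<q<2$. On a small ball $B\subset\R^{2j}\times\R^m\times\R^d$ centred at the origin, define
\[
u(x,t,z)=v(x,t,|z|^q),
\]
where $u=v(x,t,0)$ if $d=0$. Then the following statements hold.
\begin{enumerate}[(i)]
\item $u$ is Lipschitz and satisfies \eqref{eq:rank}. If $d=0$, it is smooth away from the origin.
\item $u\in W^{2,p}(B)$ provided that $1\le p<2j+m+d/q$ and, when $d\ge1$, also $(2-q)p<d$.
\item $u$ is not differentiable at the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{pro:key} and the implicit function theorem, $\alpha$ and $v$ are smooth away from the origin, up to $\lambda=0$. Since $x=D_\alpha H$, we have
\begin{equation}\label{eq:Dv}
D_xv=\alpha,\qquad v_{t_i}=-a\cdot S(e_i)b,\qquad v_\lambda=|a|^2-|b|^2,
\end{equation}
where $e_1,\dots,e_m$ is the standard basis of $\R^m$. These derivatives are bounded. Moreover $\alpha=0$ and $v=0$ when $x=0$. Hence $v$ is Lipschitz, including at the origin, and so is $u$.

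By \eqref{eq:Dv}, almost everywhere $Du$ is locally a smooth function of $(\alpha,z)\in\R^{2j+d}$. This gives \eqref{eq:rank}.

(ii) Differentiating $y(\alpha,t,\lambda)=x$ gives $|D\alpha|\le C|y_\alpha^{-1}|$. By \eqref{eq:inverse} and \eqref{eq:Dv},
\begin{equation}\label{eq:D2u}
|D^2u|\le C_\e\big(|x|+|t|+|z|^q\big)^{-1-\e}+C|z|^{q-2},
\end{equation}
where the last term is absent if $d=0$. The set $\{|x|+|t|+|z|^q<r\}$ has measure $Cr^{2j+m+d/q}$. Thus, for small $\e$, the right-hand side of \eqref{eq:D2u} belongs to $L^p(B)$ under the stated conditions.

The function $|z|^q$ is in $C^1\cap W^{2,p}_{loc}$, so $u\in W^{2,p}_{loc}(B\setminus\{0\})$. Almost every line parallel to a coordinate axis misses the origin. The characterization of Sobolev functions by absolute continuity on lines now gives $u\in W^{2,p}(B)$.

(iii) Fix a small $t\ne0$ and put $Q=Q(t,0)$. For $\alpha=(a,b)\in K$ and $0<s\le1$ we have $y(\alpha,st,0)=sQ\alpha$. Hence, by \eqref{eq:v},
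\[
u(sQ\alpha,st,0)=\tfrac s2\,Q\alpha\cdot\alpha=s\,a\cdot S(t)b.
\]
If $u$ were differentiable at the origin, then $a\cdot S(t)b=Du(0)\cdot(Q\alpha,t,0)$ would be an affine function of $\alpha\in K$. This is false, because $S(t)\ne0$.
\end{proof}

Our second family collapses only a segment of labels and needs no arithmetic condition. Let $k\ge4$ and $1\le m\le k-1$. We regard $\R^m$ as a subspace of $\R^{k-1}$, with orthogonal projection $\pi$. For $1<q<2$, $|a|\le1$ and $\zeta\in\R^{k-1}$, set
\[
f(a,\zeta)=(2-a^2)^{1-q}|\zeta|^q.
\]

\begin{theorem}\label{thm:second}
Let $n=k+m$. For $x=(x_1,x')\in\R\times\R^{k-1}$ and $t\in\R^m$, define
\[
u(x,t)=\min_{|a|\le1}\big\{ax_1+f(a,x'+at)\big\}.
\]
Then $u$ is locally Lipschitz, satisfies \eqref{eq:rank}, and $u(x_1,0,0)=-|x_1|$. Moreover $u\in W^{2,p}_{loc}(\R^n)$ for every $p\ge1$ such that
\begin{equation}\label{eq:pq}
q(p-1)<n-1\quad\text{and}\quad(2-q)(p+1)<k-1.
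\end{equation}
\end{theorem}

\begin{proof}
The Lipschitz property and the formula for $u(x_1,0,0)$ are immediate. Below we work in a bounded subset of $\R^n$. The constants implicit in $\lesssim$ and $\asymp$ depend on this set and on $n,p,q$.

\textbf{Step 1.} Convexity. Write $f=g\,\phi(\zeta/g)$, with $g=2-a^2\in[1,2]$ and $\phi=|\cdot|^q$. For $\zeta\neq0$, the second derivative of $f$ in the direction $(\dot a,\dot\zeta)$ equals
\[
\frac1g\,D^2\phi\Big(\frac\zeta g\Big)\omega\cdot\omega+2(q-1)g^{-q}|\zeta|^q\dot a^2,\qquad\text{where }\omega=\dot\zeta-\frac{g'}{g}\,\dot a\,\zeta.
\]
The eigenvalues of $D^2\phi(\zeta/g)$ are comparable to $W:=|\zeta|^{q-2}$. So this second derivative is comparable to $W(|\dot\zeta|^2+|\zeta|^2\dot a^2)$. In particular, the function $F(a)=ax_1+f(a,x'+at)$ satisfies
\begin{equation}\label{eq:Fpp}
F''(a)\asymp WR^2,\qquad\text{where }\zeta=x'+at\ne0,\quad R=|\zeta|+|t|.
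\end{equation}

\textbf{Step 2.} Characteristics. The set
\[
Z=\{(x,t):\ x'+at=0\text{ for some }|a|\le1\}
\]
is closed and has dimension at most $m+2\le n-2$. Off $Z$, the function $F$ is smooth in all the variables and $F''>0$ on $[-1,1]$. Hence the minimizer $a=a(x,t)$ is unique and locally Lipschitz there, and
\begin{equation}\label{eq:Du2}
Du=(a,\ b,\ a\,\pi b),\qquad\text{where }b=f_\zeta(a,\zeta)\in\R^{k-1}.
\end{equation}
Thus $Du$ is locally Lipschitz off $Z$, and it is a smooth function of $(a,b)\in\R^k$. This proves \eqref{eq:rank}.

On the open set $G=\{(x,t)\notin Z:\ |a(x,t)|<1\}$ we have $F'(a)=0$. In terms of the labels $(a,\zeta)$, this says that
\begin{equation}\label{eq:y2}
x=y(a,\zeta,t):=\big(-f_a(a,\zeta)-t\cdot f_\zeta(a,\zeta),\ \zeta-at\big).
\end{equation}
The Jacobian of $y(\cdot,\cdot,t)$ has absolute value $F''(a)$. To see this, pass first from $(a,\zeta)$ to $(a,x')$, which preserves volume, and then note that $\partial x_1/\partial a=-F''$ at fixed $x'$.

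\textbf{Step 3.} Integrability. We have $|f_\zeta|+|f_{a\zeta}|\lesssim W|\zeta|$ and $|f_{\zeta\zeta}|\lesssim W$. On $G$, differentiating the identity $x_1+f_a+t\cdot f_\zeta=0$ and using \eqref{eq:Fpp} gives
\[
|Da|\lesssim\frac{1+WR}{WR^2}.
\]
Also $|D\zeta|\lesssim1+|t||Da|$, so that $|Db|\lesssim W+WR|Da|$. By \eqref{eq:Du2},
\[
|D^2u|\lesssim W+\frac{(1+WR)^2}{WR^2}\lesssim W+\frac1{WR^2}\le W+R^{-q}\quad\text{on }G.
\]
Changing variables by \eqref{eq:y2}, we bound the integral of $|D^2u|^p$ over the bounded part of $G$ by a multiple of
\[
\int_{-1}^1\iint_{R\le C}\big(W^p+R^{-qp}\big)\,WR^2\di\zeta\di t\di a.
\]
The term $W^{p+1}R^2$ is integrable by the second condition in \eqref{eq:pq}. The term $WR^{2-qp}$ is homogeneous of degree $-q(p-1)$ on $\R^{n-1}$ and is locally integrable away from the origin. So it is integrable by the first condition.

On the sets $\{a=\pm1\}$ we have $Da=0$ a.e., and hence $|D^2u|\lesssim|x'\pm t|^{q-2}$. This is again $p$-integrable by \eqref{eq:pq}. Finally, almost every line parallel to a coordinate axis misses $Z$. Therefore $u\in W^{2,p}_{loc}(\R^n)$.
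\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Adding variables on which $u$ does not depend raises $n$ and preserves $k$ and $p$. We use this in (i) and (iii).

For (ii), apply Theorem~\ref{thm:first} with $d=0$, $j=k/2$ and $m=n-k$. Since $\rho(j)\le j$, we have $n\le2k$.

For (iii), we may assume that $n\le2k-1$. Apply Theorem~\ref{thm:second} with $p=\frac12(n+k)-1$ and $q=n/p\in(1,2)$. Then
\[
q(p-1)=n-q<n-1,\qquad(2-q)(p+1)=k-q<k-1,
\]
so \eqref{eq:pq} holds. The function \eqref{eq:nine} is the case $(n,k)=(9,5)$.

For (i), first let $k\ge5$ and $n=k+4$. The exponent just used is then $p=k+1$, and it can be increased slightly because the inequalities \eqref{eq:pq} are strict. Next let $k\ge4$ with $k\not\equiv3\pmod4$, and let $n=k+2$. Write $k=2j+d$ with $j$ even and $d\in\{0,1,2\}$, and apply Theorem~\ref{thm:first} with $m=2$. For every $q<2$ we have $k+1<2j+2+d/q$. If $d\ge1$, we choose $q$ so close to $2$ that $(2-q)(k+1)<d$. Then some $p>k+1$ is admissible. These two cases cover all the pairs in (i).
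\end{proof}

\begin{remark}[Concentration of the Monge-Amp\`ere measure]
Let $d=0$ in Theorem~\ref{thm:first}. Let $\mu(t)$ be the push-forward of the Lebesgue measure $\mathcal L$ on $\mathcal A$ under $y(\cdot,t,0)$, restricted to $\{|x|<r_0\}$. It is weakly continuous in $t$, and $\di\mu(t)=|\det D_x^2u(x,t)|\di x$ for $t\ne0$. At $t=0$ it has an atom of mass $\mathcal L(K)$ at the origin. Thus $\mu(t)$ behaves like the energy measure in \cite{GLW}: it concentrates at one time and spreads out again at once.
\end{remark}

\section{Developability and regularity of isometric immersions}\label{sec:iso}
Let $U$ be as in Theorem~\ref{thm:iso}. By Lemma~\ref{lem:gauss}, $\rank D^2U\le k$ a.e. in either case. The theorem is invariant under translations and under the scaling $U\mapsto U(R\,\cdot)/R$. So we assume that $\Omega$ contains the closure of the unit ball $B$ centred at the origin. By \eqref{eq:iso}, $U$ is $1$-Lipschitz on $\overline B$, that is,
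\begin{equation}\label{eq:delta}
\delta(x,z):=|x-z|^2-|U(x)-U(z)|^2\ge0\quad\text{for }x,z\in\overline B.
\end{equation}

\subsection{Existence of characteristics}
We call a set $L\subset\overline B$ \emph{flat} if $\delta=0$ on $L\times L$. A \emph{leaf} is a maximal flat set. By Zorn's lemma, every point of $\overline B$ lies in a leaf.

\begin{lemma}\label{lem:leaf}
The following statements hold.
\begin{enumerate}[(i)]
\item If $\delta(x_0,x_1)=0$, then $U$ is affine on the segment $[x_0,x_1]$, and so is $\delta(\cdot,z)$ for every $z\in\overline B$.
\item Every leaf $L$ is compact and convex, and $U$ is affine on $L$. If $c$ lies in the relative interior of $L$, then $L=\{z\in\overline B:\ \delta(c,z)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $U$ is $1$-Lipschitz, equality holds in the triangle inequality for $U(x_0)$, $U(x)$, $U(x_1)$ whenever $x\in[x_0,x_1]$. So $U$ is an affine isometry on the segment. The quadratic terms in \eqref{eq:delta} then cancel.

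(ii) By (i), adding to $L$ a point of a segment with end points in $L$ gives a flat set. By continuity, so does adding a limit point of $L$. Maximality shows that $L$ is convex and closed. By (i) again, $U$ and each $\delta(\cdot,z)$ are affine on $L$.

If $\delta(c,z)=0$, then the nonnegative affine function $\delta(\cdot,z)$ vanishes at a relative interior point of $L$, and hence on all of $L$. Thus $L\cup\{z\}$ is flat, and $z\in L$.
\end{proof}

\begin{theorem}[Existence of characteristics]\label{thm:disk}
Let $r=1/(6(k+1)\sqrt n)$. Every $x$ with $|x|<\frac12$ is the centre of a flat closed disk of dimension $n-k$ and radius $3r$.
\end{theorem}

\begin{proof}
Let $L$ be a leaf containing $x$, let $c$ be a point of its relative interior, and put $\Psi=\delta(c,\cdot)$. The formula in \eqref{eq:delta} defines $\Psi$ on all of $\Omega$. We have $\Psi\in W^{2,k+1}_{loc}$ and, by \eqref{eq:iso},
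\[
D^2\Psi=-2\,(U-U(c))\cdot D^2U.
\]
Hence $\rank D^2\Psi\le k$ a.e.

Let $\Pi$ be any affine plane of dimension $k+1$ through $x$. We claim that $x$ lies in the convex hull of the compact set $\Gamma=L\cap\Pi\cap\partial B$. If not, there is an affine function $\ell$ with $\ell(x)=0$ and $\ell>0$ on $\Gamma$. By Lemma~\ref{lem:leaf}, $\Psi\ge0$ on $\Pi\cap\partial B$, and it vanishes there only on $\Gamma$. So for small $\e>0$ the function $\Psi+\e\ell$ is positive on $\Pi\cap\partial B$, while it vanishes at $x$. This contradicts Lemma~\ref{lem:min}, and the claim follows.

By Carath\'eodory's theorem, $x$ is a convex combination of at most $k+2$ points of $\Gamma$. One of them, say $z_0$, has weight at least $1/(k+2)$. It follows that
\[
x+s(z_0-x)\in L\quad\text{for }|s|\le\frac1{k+1}.
\]
Since $|z_0-x|\ge\frac12$, we have found a unit vector $e$ parallel to $\Pi$ such that $x\pm\eta e\in L$, where $\eta=1/(2k+2)$.

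Suppose that $i<n-k$ orthonormal vectors with this property have been found. As $n-i\ge k+1$, we can choose $\Pi$ orthogonal to all of them and obtain one more. We thus get orthonormal vectors $e_1,\dots,e_{n-k}$ with $x\pm\eta e_i\in L$. The convex hull of these points lies in $L$ and contains a disk of radius $\eta/\sqrt n=3r$ centred at $x$.
\end{proof}

\subsection{Regularity}
Consider a flat disk of any dimension and of any radius $3r$. Choose orthogonal coordinates $(\xi,s)$, with the origin at its centre, in which the disk is $\{\xi=0,\ |s|\le3r\}$. Then $U(0,s)=U(0,0)+Es$ for a linear isometry $E$. Set
\[
w(\xi,s)=U(\xi,s)-U(0,s).
\]

\begin{lemma}\label{lem:squeeze}
Let $|s|,|s_1|,|s_2|\le2r$, and assume that the points below lie in $\overline B$. Then
\begin{align}
2r\,|E^Tw(\xi,s)|&\le|\xi|^2-|w(\xi,s)|^2,\label{eq:sq1}\\
|w(\xi,s_2)-w(\xi,s_1)|^2&\le2(s_1-s_2)\cdot E^T\big(w(\xi,s_2)-w(\xi,s_1)\big).\label{eq:sq2}
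\end{align}
\end{lemma}

\begin{proof}
For $|s'|\le3r$ we have
\[
0\le\delta\big((0,s'),(\xi,s)\big)=|\xi|^2-|w(\xi,s)|^2-2(s-s')\cdot E^Tw(\xi,s).
\]
Maximizing the last product over $|s-s'|\le r$ gives \eqref{eq:sq1}. Expanding the inequality $\delta((\xi,s_1),(\xi,s_2))\ge0$ gives \eqref{eq:sq2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Put $\sigma=1-k/p$ and $M=\|D^2U\|_{L^p(B)}$. Fix $x$ with $|x|<\frac12$, and use the above coordinates for the disk given by Theorem~\ref{thm:disk}. Thus $\xi\in\R^k$, and the cylinder $\{|\xi|\le r,\ |s|\le3r\}$ lies in $B$.

\textbf{Step 1.} Good slices. Let $M(s)=\|D^2U(\cdot,s)\|_{L^p(\{|\xi|<r\})}$, so that
\begin{equation}\label{eq:fubini}
\int_{|s|<2r}M(s)^p\di s\le M^p.
\end{equation}
By Fubini's theorem and Morrey's inequality, almost every $s$ with $|s|<2r$ has the following properties: $U(\cdot,s)$ is of class $C^{1,\sigma}$, the H\"older seminorm of $D_\xi U(\cdot,s)$ is at most $CM(s)$, and $D_\xi U(\xi,s)$ is an isometry for all $|\xi|\le r$. We call such $s$ good. With $A(s)=D_\xi U(0,s)$, we have
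\begin{equation}\label{eq:taylor}
|w(\xi,s)-A(s)\xi|\le CM(s)|\xi|^{1+\sigma}.
\end{equation}
The curve $\gamma(\nu)=D_\xi U(\nu\xi,s)\xi$, $0\le\nu\le1$, has constant norm $|\xi|$ and mean value $w(\xi,s)$. Therefore
\[
|\xi|^2-|w(\xi,s)|^2=\int_0^1|\gamma(\nu)-w(\xi,s)|^2\di\nu\le CM(s)^2|\xi|^{2+2\sigma}.
\]
By \eqref{eq:sq1}, for good $s$ and $|\xi|\le r$,
\begin{equation}\label{eq:tangent}
|E^Tw(\xi,s)|\le CM(s)^2|\xi|^{2+2\sigma}.
\end{equation}
If $s_1$ and $s_2$ are good, then \eqref{eq:sq2} and \eqref{eq:tangent} show that $w(\xi,s_2)-w(\xi,s_1)=o(|\xi|)$ as $\xi\to0$. Hence $A(s)$ takes one and the same value $A$ for all good $s$.

\textbf{Step 2.} Arbitrary slices. Let $|s|\le r$. By \eqref{eq:fubini}, there is $e$ with $|e|<r$ such that $s+e$ and $s-e$ are good and $M(s\pm e)\le CM$. Write $w=w(\xi,s)$ and $w_\pm=w(\xi,s\pm e)$. Apply \eqref{eq:sq2} to the pairs $(s-e,s)$ and $(s,s+e)$, and add the results. The terms containing $w$ on the right-hand side cancel, so \eqref{eq:tangent} yields
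\[
|w-w_-|^2+|w_+-w|^2\le2e\cdot E^T(w_--w_+)\le CM^2|\xi|^{2+2\sigma}.
\]
Together with \eqref{eq:taylor} for $s+e$, this gives
\begin{equation}\label{eq:main}
|U(\xi,s)-U(0,0)-A\xi-Es|\le CM|\xi|^{1+\sigma}\quad\text{for all }|\xi|\le r,\ |s|\le r.
\end{equation}
So $U$ is differentiable at every point of the disk $\{\xi=0,\ |s|<r\}$, with the same differential. After scaling, this proves (ii).

In the original coordinates, \eqref{eq:main} implies
\[
|U(z)-U(x)-DU(x)(z-x)|\le CM|z-x|^{1+\sigma}\quad\text{for }|x|<\tfrac12,\ |z-x|\le r.
\]
Let $|x|,|x'|<\frac12$ with $\varrho=|x-x'|\le r/2$. On $B_\varrho(x)$, the first order Taylor polynomials of $U$ at $x$ and at $x'$ differ by at most $CM\varrho^{1+\sigma}$. Hence $|DU(x)-DU(x')|\le CM\varrho^\sigma$. More distant points are joined by a chain of boundedly many such steps. This proves (i).

\textbf{Step 3.} Developability. We now know that $U\in C^1(\Omega)$ and that $DU$ is an isometry at every point. For $x\in\Omega$, let $V(x)$ be the set of vectors $e$ such that $U$ is affine on $x+[-\e,\e]e$ for some $\e>0$.

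Take any open ball $B'\ni x$ with closure in $\Omega$, and a leaf $L\ni x$ defined with respect to $\overline{B'}$. If $e\in V(x)$, a short segment $x+[-\e,\e]e$ is flat. For $z\in L$, the function $\delta(\cdot,z)$ is affine and nonnegative on this segment and vanishes at its midpoint. So it vanishes on the whole segment, which therefore lies in $L$ by maximality. It follows that $V(x)$ is the linear space parallel to the face $\mathcal F$ of the convex set $L$ that contains $x$ in its relative interior. This has three consequences.
\begin{enumerate}[(a)]
\item By Theorem~\ref{thm:disk}, $\dim V\ge n-k$ everywhere.
\item At the relative boundary points of $\mathcal F$ that lie in $B'$, we have $\dim V<\dim\mathcal F$.
\item $V$ and $DU$ are constant on the part of the relative interior of $\mathcal F$ that lies in $B'$.
\end{enumerate}
To check (c) for $DU$, apply Lemma~\ref{lem:squeeze} to small disks in $\mathcal F$ of the same dimension as $\mathcal F$. Since $DU$ is an isometry, the right-hand side of \eqref{eq:sq1} is $o(|\xi|^2)$. Then \eqref{eq:sq2} shows that $D_\xi U(0,s)$ does not depend on $s$.

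For $-1\le i\le k$, let $\Omega_i$ be the interior of $\{\dim V\ge n-i\}$. Then $\Omega_{-1}=\emptyset$, and $\Omega_k=\Omega$ by (a). Suppose that $x\in\Omega_i$ and $\dim V(x)=n-i$. If $\overline{B'}\subset\Omega_i$, then by (b) the face $\mathcal F$ has no relative boundary point in $B'$. So $V$ and $DU$ are constant on $(x+V(x))\cap B'$ by (c). Covering a path by such balls, we find that $DU$ is constant on the component of $(x+V(x))\cap\Omega_i$ containing $x$.

Finally, any $x\in\Omega_i\setminus\Omega_{i-1}$ is a limit of points $x_\nu\in\Omega_i$ with $\dim V(x_\nu)=n-i$. Along a subsequence, the planes $x_\nu+V(x_\nu)$ converge to a plane $P\ni x$. Every path in $P\cap\Omega_i$ starting at $x$ is a uniform limit of paths in $(x_\nu+V(x_\nu))\cap\Omega_i$ starting at $x_\nu$. By continuity, $DU$ is constant along it. This proves (iii).
\end{proof}

\appendix
\section{Some facts from geometry and real analysis}\label{app}
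The two lemmas below are known, and we include their short proofs. The algebraic part of the first is the nullity estimate of \cite{CK}, which we prove by Moore's argument \cite{Moo}.

\begin{lemma}\label{lem:gauss}
If $U\in W^{2,2}_{loc}(\Omega;\R^{n+k})$ satisfies \eqref{eq:iso}, then $\rank D^2U\le k$ a.e.
\end{lemma}

\begin{proof}
Subscripts denote partial derivatives. Differentiating \eqref{eq:iso} shows that $U_{ij}\cdot U_l$ is antisymmetric in $(j,l)$. It is also symmetric in $(i,j)$, so it vanishes. Thus $\beta=D^2U$ takes values in the normal space, which has dimension $k$. For $W^{1,2}$ maps $f$ and $g$, the identity
\[
\partial_m(f\cdot g_l)-\partial_l(f\cdot g_m)=f_m\cdot g_l-f_l\cdot g_m
\]
holds in the sense of distributions. Taking $f=U_i$ and $g=U_j$, we find that at almost every point $\beta(X,Y)\cdot\beta(Z,W)$ is symmetric in all four arguments.

At such a point, choose $X$ for which $\beta(X,\cdot)$ has maximal rank. The kernel of this map has dimension at least $n-k$. Let $Z$ be in the kernel and let $Y$ be arbitrary. Then $\beta(Y,Z)$ lies in the image of $\beta(X,\cdot)$, since otherwise $\beta(X+\e Y,\cdot)$ would have larger rank for small $\e\ne0$. On the other hand,
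\[
\beta(Y,Z)\cdot\beta(X,W)=\beta(Y,W)\cdot\beta(X,Z)=0\quad\text{for all }W.
\]
Hence $\beta(Y,Z)=0$ for all $Y$.
\end{proof}

\begin{lemma}\label{lem:min}
Let $\Psi\in W^{2,k+1}_{loc}(\Omega)\cap C(\Omega)$ satisfy \eqref{eq:rank}. Let $B$ be an open ball with closure in $\Omega$, and let $\Pi$ be an affine plane of dimension $k+1$ that meets $B$. Then
\[
\min_{\Pi\cap\overline B}\Psi=\min_{\Pi\cap\partial B}\Psi.
\]
\end{lemma}

\begin{proof}
For a ball $G\subset\R^{k+1}$ and $\phi\in C^2(\overline G)$, Aleksandrov's estimate \cite[Lemma~9.2]{GT} gives
\[
\min_{\partial G}\phi-\min_{\overline G}\phi\le C(k)\operatorname{diam}(G)\left(\int_G|\det D^2\phi|\right)^{1/(k+1)}.
\]
By mollification, this extends to continuous functions of class $W^{2,k+1}$ in a neighbourhood of $\overline G$. The restriction of $\Psi$ to almost every plane parallel to $\Pi$ is such a function, and its Hessian has rank at most $k$ a.e. So the assertion holds for these planes. By continuity it holds for $\Pi$.
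\end{proof}

The last example shows that the exponent $k+1$ in Theorem~\ref{thm:iso} cannot be lowered under the rank hypothesis.

\begin{example}[A conical immersion]\label{ex:cone}
Write $x=(r\omega,x'')$, where $r\ge0$, $\omega\in\mathbb S^k\subset\R^{k+1}$ and $x''\in\R^{n-k-1}$. Define
\[
U(x)=\big(r\Phi(\omega),\,x''\big),\qquad\Phi(\omega)=\tfrac1{\sqrt2}\,(\omega\otimes\omega,\ 1).
\]
We have $|\Phi|=1$, and $|D\Phi(\omega)\eta|=|\eta|$ for $\eta\perp\omega$. So $U$ satisfies \eqref{eq:iso}. Its differential depends only on $\omega$, and hence $\rank D^2U\le k$. Since $|D^2U|\le C/r$, we have $U\in W^{2,p}_{loc}$ for all $p<k+1$. But $U$ is not $C^1$, because one of its components is $r/\sqrt2$.
\end{example}

\end{document}
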